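\documentclass[a4paper,twocolumn,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Sharp bounds on Anderson localization of light and Brewster bands in disordered superlattices with a dispersive metamaterial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson localization of light in 1D stacks of air and a dispersive metamaterial, with random layer widths, is analyzed without perturbation theory. For any sequence of passive scatterers separated by independent random phases, we prove that the mean logarithm of the transmittance lies within a factor $(1+\kappa)/(1-\kappa)$ of its random-phase value. Here $\kappa$ bounds the Fourier coefficients of the phase distribution, and the factor is optimal. For a lossless Drude metamaterial with $K$ additional Lorentz resonances, at oblique incidence and any strength of disorder, we then show that: (i) the long-wavelength law $\xi\propto\lambda^{\alpha}$ of the localization length and the number $n_B$ of Brewster anomalies obey $\alpha+4n_B\le 8K+10$; (ii) explicit passive media attain this limit, with the anomalies at prescribed frequencies, and $\xi\propto\lambda^{10}$ occurs already in the Drude model; (iii) with a continuum of resonances, localization disappears throughout two frequency bands, one of negative and one of positive refraction.
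\end{abstract}

\maketitle

Metamaterials allow the electric and magnetic responses of a medium to be designed separately, which has led to negative refraction~\cite{smith} and to new concepts in imaging~\cite{lens}. This freedom has limits, since a passive medium with a negative index must be dispersive, and causality restricts the form of its dispersion.

How far such media can suppress Anderson localization (AL)~\cite{anderson} is a basic question~\cite{review}. In 1D, localization is generic~\cite{furstenberg}, but light escapes it at the Brewster angle~\cite{sipe}. Stacks of non-dispersive right- and left-handed layers with random indices have an unusually large localization length $\xi$ at long wavelengths $\lambda$, first reported as $\xi\propto\lambda^6$~\cite{asatryan07} and later found to be $\xi\propto\lambda^8$~\cite{torres}. For air and Drude layers of random widths, Mogilevtsev \textit{et al.}~\cite{mog10} used simulations and a weak-disorder formula~\cite{im} to identify two kinds of suppression. One occurs at long wavelengths for a special angle, with $\xi\propto\lambda^6$ observed at normal incidence, and the other at isolated Brewster frequencies. Later work included correlations, quasiperiodicity and absorption~\cite{mog11,reyes,asatryan12}. The available expressions for $\xi$ rely on weak disorder~\cite{im,torres}, on weak reflection~\cite{asatryan10,asatryan12,culver}, or on special phase distributions, notably the uniform one~\cite{atafi,berry,amir}. To our knowledge, neither $\xi$ outside these regimes nor the greatest suppression compatible with passivity has been determined.

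This Letter addresses both problems. We first obtain sharp two-sided bounds on $\xi$, and a convergent series for it, valid for any disorder strength, impedance contrast and absorption. We then show that the two effects of Ref.~\cite{mog10} compete for the zeros of a single polynomial. This gives the exact limit on their combination, the passive media that reach it, and a medium for which the isolated anomalies are replaced by whole bands.

As in Ref.~\cite{mog10}, the stack is surrounded by air and consists of $N$ double layers of air (A) and metamaterial (M). The widths $a_j$ and $b_j$ are independent and uniform in intervals of length $\Delta>0$ centered at $a$ and $b$, and $d=a+b$. The metamaterial has the responses
\begin{align}
\epsilon&=\epsilon_0-\frac{\omega_e^2}{\omega^2}+\sum_{l=1}^{K_e}\frac{C_{e,l}}{\Omega_{e,l}^2-\omega^2},\nonumber\\
\mu&=\mu_0-\frac{\omega_m^2}{\omega^2}+\sum_{l=1}^{K_m}\frac{C_{m,l}}{\Omega_{m,l}^2-\omega^2},
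\label{model}
\end{align}
with all constants positive; positivity of the oscillator strengths expresses passivity. The number of resonances is $K=K_e+K_m$, and $K=0$ is the model of Ref.~\cite{mog10}. In terms of the intensity transmittance $T$,
\begin{equation}
\xi^{-1}=\lim_{N\to\infty}\frac{\langle-\ln T\rangle}{2Nd}.
\label{xi}
\end{equation}
We treat TE waves incident at an angle $0\le\theta<\pi/2$. The TM results follow by exchanging $\epsilon$ and $\mu$. The finitely many poles of $\epsilon$, $\mu$ and $1/\mu$ are excluded throughout.

Let $u^2=\epsilon\mu-\sin^2\theta$. The normal wavenumbers are $q_A=(\omega/c)\cos\theta$ and $q_M=(\omega/c)u$, and the admittances are $f_A=\cos\theta$ and $f_M=u/\mu$. With $F_\pm=f_A/f_M\pm f_M/f_A$, one M slab in air has the transmission and reflection amplitudes~\cite{born}
\begin{align}
t^{-1}&=\cos(q_Mb_j)-\tfrac{i}{2}F_+\sin(q_Mb_j),\nonumber\\
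r&=-\tfrac{i}{2}F_-\,t\,\sin(q_Mb_j).
\label{slab}
\end{align}
These are even in $u$, so for real $u$ we may choose its sign to make $f_M>0$. The mismatch between the media is
\begin{equation}
F_-=-\frac{\eta}{u\cos\theta},\qquad
\eta=\epsilon-\mu\cos^2\theta-\frac{\sin^2\theta}{\mu}.
\label{eta}
\end{equation}

Our first result holds well beyond this model. Take any $N$ fixed, passive and reciprocal scatterers, with transmission amplitudes $t_j\ne0$, and put $\ell_j=-\ln|t_j|^2$. Separate them by lossless spacers whose phases $\phi_j$ are independent and satisfy $|\langle e^{2in\phi_j}\rangle|\le\kappa<1$ for all integers $n\ge1$. Then, for every $N$,
\begin{equation}
\frac{1-\kappa}{1+\kappa}\sum_{j=1}^N\ell_j\le\langle-\ln T\rangle\le\frac{1+\kappa}{1-\kappa}\sum_{j=1}^N\ell_j .
\label{main}
\end{equation}
The case $\kappa=0$ is the familiar additivity law for uniform phases~\cite{atafi,berry}, a relative of the Herman-Avila-Bochi formula~\cite{avila}. Quantitative estimates of Lyapunov exponents are known for Anderson models~\cite{svw,drogin}, but we are not aware of an earlier comparison of the form (\ref{main}). Since the scatterers are arbitrary, they may also be quasiperiodic, or random with any correlations, provided that they are independent of the spacers.

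To prove Eq.~(\ref{main}), we assemble the stack from its exit face. Consider a scatterer with amplitudes $t$, $r$ (front) and $r'$ (back), placed before a structure with reflection amplitude $z$. Summing the multiple reflections, one finds that $z$ is replaced by
\begin{equation}
g(z)=r+\frac{t^2z}{1-r'z},
\label{mobius}
\end{equation}
and that $-\ln T$ increases by $\ell+2\,\mathrm{Re}\ln(1-r'z)$. By passivity, $|r'|<1$ and $g$ maps the disc $|z|<1$ into itself. Both operations become affine if $z$ is represented by the square-summable sequence
\begin{equation}
\Phi(z)=\bigl(z,\ z^2/\sqrt2,\ z^3/\sqrt3,\ \ldots\bigr).
\end{equation}
This is a classical embedding of the hyperbolic plane in Hilbert space~\cite{faraut}, and recursions for the powers of $z$ are familiar from generalized transfer matrices~\cite{pendry}. With $X\cdot Y=\sum_nX_nY_n$ and $\|X\|^2=X^*\cdot X$, one has $\Phi(z)\cdot\Phi(z')=-\ln(1-zz')$. For $X=\Phi(z)$, the new sequence $\Phi(g(z))$ and the increment of $-\ln T$ are therefore
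\begin{align}
G(X)&=\Phi(r)+UX,\nonumber\\
\Lambda(X)&=\ell-2\,\mathrm{Re}\,[\Phi(r')\cdot X],
\label{affine}
\end{align}
where $U_{nm}$ ($n,m\ge1$) is $\sqrt{m/n}$ times the coefficient of $z^m$ in $g(z)^n$. Each row of $U$ decays exponentially, so Eq.~(\ref{affine}) makes sense for every square-summable $X$. The key step is to show that, for all such $X$,
\begin{equation}
\|G(X)\|^2\le\|X\|^2+\Lambda(X).
\label{key}
\end{equation}

We begin with finite sums $X=\sum_ih_i\Phi(z_i)$, with real weights of either sign. Since $\Phi(0)=0$, we may assume $\sum_ih_i=1$, and then $G(X)=\sum_ih_i\Phi(g(z_i))$. For a lossless scatterer, unitarity gives
\begin{equation}
1-g(z_i)^*g(z_k)=\frac{|t|^2\,(1-z_i^*z_k)}{(1-r'z_i)^*(1-r'z_k)}.
\end{equation}
Take minus the logarithm, with branches fixed by continuity from $z_i=z_k=0$, multiply by $h_ih_k$, and sum. The result is Eq.~(\ref{key}) with equality. Next, for a matched attenuator, $g(z)=sz$ with $0<s<1$, the map $G$ multiplies $X_n$ by $s^n$ and $\Lambda=-\ln s>0$, so Eq.~(\ref{key}) holds again. It then holds for any cascade of these elements, because the maps $G$ compose and the increments $\Lambda$ add.

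A general passive $g$ maps the unit disc onto a disc contained in it. If the two boundaries do not touch, the image is $g_1(\{|z|<s\})$ for some $s<1$ and some automorphism $g_1$ of the unit disc. Hence $g(z)=g_1(s\,g_2(z))$, where $g_2$ is also an automorphism. Automorphisms are the maps of lossless scatterers, and $g$ determines $r$, $r'$ and $t^2$, so the scatterer is equivalent to one of the above cascades. If the boundaries touch, we apply the result to $g(sz)$ and let $s\to1$.

Thus Eq.~(\ref{key}) holds for all finite real sums, and rescaling $X$ by a large factor gives $\|UX\|\le\|X\|$ for them. These sums are dense. Indeed, if $\mathrm{Re}[Y\cdot\Phi(z)]=0$ for all $z$, then the analytic function $Y\cdot\Phi(z)$, which vanishes at the origin, is zero, and so $Y=0$. By continuity, $\|U\|\le1$ and Eq.~(\ref{key}) holds for all $X$.

We now average over the spacers. The spacer behind scatterer $j$ multiplies $z$ by $e^{2i\phi_j}$, so on average it acts as the diagonal matrix $D_j$ with entries $\langle e^{2in\phi_j}\rangle$, and $\|D_j\|\le\kappa$. For a complex parameter $\zeta$, define $X^{(0)}=0$, $S_0=0$ and
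\begin{align}
X^{(j)}&=G_j\bigl(\zeta D_jX^{(j-1)}\bigr),\nonumber\\
S_j&=S_{j-1}+\Lambda_j\bigl(\zeta D_jX^{(j-1)}\bigr).
\label{rec}
\end{align}
Since the maps are affine and the phases independent, at $\zeta=1$ these are the exact averages of $\Phi(z)$ and $-\ln T$ after $j$ scatterers. At $\zeta=0$ one has $S_N=\sum_j\ell_j$. For $|\zeta|\le1/\kappa$, Eq.~(\ref{key}) gives
\begin{equation}
S_j-\|X^{(j)}\|^2\ge S_{j-1}-\|X^{(j-1)}\|^2\ge\cdots\ge0 .
\end{equation}
So $S_N(\zeta)$, which is the real part of a polynomial, is a non-negative harmonic function in the disc of radius $R=1/\kappa$. Harnack's inequality~\cite{ahlfors} states that such a function satisfies
\begin{equation}
\frac{R-|\zeta|}{R+|\zeta|}\,S_N(0)\le S_N(\zeta)\le\frac{R+|\zeta|}{R-|\zeta|}\,S_N(0).
\end{equation}
Setting $\zeta=1$ proves Eq.~(\ref{main}).

Let us apply this to the superlattice. For real $q_x$ ($x=A,M$), the $n$th Fourier coefficient of a layer phase has modulus $|\sin(nq_x\Delta)/(nq_x\Delta)|$. Since $|\sin n\varphi|\le n|\sin\varphi|$, the largest one is
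\begin{equation}
\kappa_x=\left|\frac{\sin(q_x\Delta)}{q_x\Delta}\right|<1 .
\end{equation}
Taking the air layers as spacers and averaging Eq.~(\ref{main}) over the $b_j$, we obtain
\begin{equation}
\frac{1-\kappa_A}{1+\kappa_A}\langle\ell_M\rangle\le\frac{2d}{\xi}\le\frac{1+\kappa_A}{1-\kappa_A}\langle\ell_M\rangle ,
\label{bound}
\end{equation}
where $\ell_M=-\ln|t|^2$. For lossless slabs, Eqs.~(\ref{slab}) and (\ref{eta}) give
\begin{equation}
\ell_M=\ln\left[1+\frac{\eta^2}{4\cos^2\theta}\,\frac{\sin^2(q_Mb_j)}{u^2}\right],
\label{ellM}
\end{equation}
which includes evanescent slabs and, as a limit, $u=0$. As $b_j$ varies continuously, $\langle\ell_M\rangle$ vanishes only if $\eta=0$. Hence, for every $\Delta>0$, $\xi$ is infinite if and only if $\eta=0$. This is the Brewster condition of Ref.~\cite{mog10}, and there are no other delocalized frequencies, whether in bands, in gaps or at band edges.

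The same recursion gives $\xi$ itself. The slabs are symmetric ($r'=r$) and independent, so averaging Eq.~(\ref{rec}) over them yields $X^{(j)}=v+\bar UDX^{(j-1)}$, with $v=\langle\Phi(r)\rangle$ and $\bar U=\langle U\rangle$. This map is a contraction, and its fixed point gives
\begin{equation}
\frac{2d}{\xi}=\langle\ell_M\rangle-2\,\mathrm{Re}\sum_{p=0}^{\infty}v\cdot D(\bar UD)^p\,v .
\label{series}
\end{equation}
Equation~(\ref{key}) at $X=0$ implies $\|v\|^2\le\langle\ell_M\rangle$. The $p$th term is thus at most $\kappa_A^{p+1}\langle\ell_M\rangle$ in modulus, and the series converges geometrically however strong the reflection is.

Near a Brewster anomaly $F_-$ is small. Put $\chi_A=\langle e^{2iq_Aa_j}\rangle$, $\chi_M=\langle e^{2iq_Mb_j}\rangle$ and $e_1=(1,0,\ldots)$. From Eq.~(\ref{slab}) and $U_{n1}=\sqrt n\,r^{n-1}t^2$, we have $v=\frac14F_-(1-\chi_M)e_1+O(F_-^2)$, $\bar Ue_1=\chi_Me_1+O(F_-)$ and $\langle\ell_M\rangle=\frac18F_-^2\,\mathrm{Re}(1-\chi_M)+O(F_-^4)$. Summing Eq.~(\ref{series}) gives the line shape
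\begin{equation}
\frac d\xi=\frac{F_-^2}{16}\,\mathrm{Re}\,\frac{(1-\chi_A)(1-\chi_M)}{1-\chi_A\chi_M}+O(F_-^3),
\label{line}
\end{equation}
which is the leading order of a weak-reflection expansion~\cite{asatryan10,culver}. This calculation also applies to slabs of fixed width, for which $|\chi_M|=1$. For $\chi_M\neq1$, the ratio $2d/(\xi\ell_M)$ then tends to $\mathrm{Re}[(1+\chi_A\chi_M)/(1-\chi_A\chi_M)]$ as $F_-\to0$. Choosing $a$ so that $\chi_A\chi_M=\pm\kappa_A$ shows that neither constant in Eq.~(\ref{main}) can be improved, for any $\kappa$.

We turn next to long wavelengths, $\lambda=2\pi c/\omega\to\infty$. Here $|q_M|\simeq\omega_e\omega_m/(c\omega)$ diverges, so the weak-disorder condition $|q_M|\Delta\ll1$ eventually fails, however small $\Delta$ is. For the same reason $\kappa_M=O(\omega)$, and Eq.~(\ref{main}) becomes asymptotically exact if the M layers are taken as the spacers. The scatterers are then the air layers, with
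\begin{equation}
\ell_A=\ln\left[1+\tfrac14F_-^2\sin^2(q_Aa_j)\right].
\end{equation}
By reciprocity and the increment given below Eq.~(\ref{mobius}), the two outer interfaces change $\ln T$ by an amount bounded independently of $N$. Therefore $2d/\xi=\langle\ell_A\rangle[1+O(\omega)]$. Since $F_-$ stays bounded and $q_A\to0$, Eq.~(\ref{eta}) gives
\begin{equation}
\xi=\frac{8\,d\,c^2\,\omega_e^2\,\omega_m^2}{(a^2+\Delta^2/12)\,\omega^6\,\eta^2(\omega)}\,[1+O(\omega)]
\label{long}
\end{equation}
for all media (\ref{model}), at any fixed $\Delta>0$ and $\theta$.

In the Drude model, $K=0$,
\begin{equation}
\eta=\frac{\omega_m^2\cos^2\theta-\omega_e^2}{\omega^2}+(\epsilon_0-\mu_0\cos^2\theta)+\frac{\omega^2\sin^2\theta}{\omega_m^2-\mu_0\omega^2}.
\label{drude}
\end{equation}
At a generic angle the first term dominates, and $\xi\propto\lambda^2$. At the angle $\cos\theta=\omega_e/\omega_m$ found in Ref.~\cite{mog10} it vanishes, and Eq.~(\ref{long}) proves the $\lambda^6$ law and supplies its prefactor. If the two plasmon frequencies also coincide, $\omega_e^2/\epsilon_0=\omega_m^2/\mu_0$, the second term vanishes at the same angle. For $\theta\ne0$ one then finds
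\begin{equation}
\xi\simeq\frac{8\,d\,c^2\,\omega_e^2\,\omega_m^6}{(a^2+\Delta^2/12)\sin^4\theta}\;\omega^{-10}\propto\lambda^{10}.
\label{ten}
\end{equation}
With the values $\epsilon_0=1.21$ and $\mu_0=1$ of Ref.~\cite{mog10}, the TM version of this law occurs for $\omega_e=1.1\,\omega_m$ and $\cos\theta=1/1.1$, that is, $\theta\approx24.6^\circ$. The exponent exceeds that of Ref.~\cite{torres}, the largest we know of for uncorrelated disorder.

We can now ask for the best that passivity allows. Let $\xi\propto\lambda^\alpha$ at long wavelengths, and let $n_B$ be the number of Brewster frequencies at the same angle and polarization. For every medium (\ref{model}), every $\Delta>0$ and every $\theta\neq0$,
\begin{equation}
\alpha+4n_B\le8K+10 .
\label{limit}
\end{equation}
Moreover, given $\theta\ne0$, $K$ and any $n_B\le2K+2$ distinct frequencies, there is a medium (\ref{model}) that has its anomalies exactly at those frequencies and attains equality.

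To derive the bound, we first note that $\eta$ cannot vanish identically. The function $\mu$ increases from $-\infty$ at $\omega=0$ and becomes positive before its first pole, or as $\omega\to\infty$ if it has none. It thus has a zero with positive slope. If $\eta\equiv0$, then $\epsilon=\mu\cos^2\theta+\sin^2\theta/\mu$ has a pole there with a positive residue in $\omega^2$. But all residues in Eq.~(\ref{model}) are negative.

Now write $\epsilon=P_e/(\omega^2Q_e)$ and $\mu=P_m/(\omega^2Q_m)$. Here $Q_{e,m}$ and $P_{e,m}$ are polynomials in $\omega^2$, of degrees $K_{e,m}$ and $K_{e,m}+1$, that do not vanish at the origin. Then $\eta=W/(\omega^2Q_eQ_mP_m)$, where
\begin{equation}
W=P_eP_mQ_m-Q_e\left(P_m^2\cos^2\theta+\omega^4Q_m^2\sin^2\theta\right)
\end{equation}
is a nonzero polynomial in $\omega^2$ of degree at most $K_e+2K_m+2\le2K+2$. Each Brewster frequency is a zero of $W$. If $W$ has a zero of order $\nu\ge0$ at the origin, Eq.~(\ref{long}) gives $\alpha=4\nu+2$. Since $\nu+n_B\le2K+2$, Eq.~(\ref{limit}) follows. The long-wavelength suppression is thus a Brewster anomaly moved to zero frequency, and each anomaly so moved adds four powers of $\lambda$.

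To attain the bound, we keep $\epsilon$ of the pure Drude form, with $\epsilon_0>1$, and introduce
\begin{equation}
w=\frac{\epsilon}{\sin2\theta}=\frac12\left(y+\frac1y\right),\qquad|y|\ge1 .
\label{wy}
\end{equation}
Outside the window $\omega_-\le\omega\le\omega_+$, where $\omega_\pm^2=\omega_e^2/(\epsilon_0\mp\sin2\theta)$, the variable $y$ is real and $|y|>1$. The prescribed frequencies $\omega_i$ may lie on either side of this window, and a large enough $\omega_e$ puts them all below it. Set $\beta_i=1/y(\omega_i)$ for $i\le n_B$, and $\beta_i=0$ for $n_B<i\le2K+2$. Borrowing the construction of the Bernstein-Szeg\H{o} polynomials~\cite{szego}, define
\begin{gather}
E(y)=y^{-K-1}\prod_{i=1}^{2K+2}(y-\beta_i),\nonumber\\
P=\frac{yE(y)-y^{-1}E(1/y)}{y-y^{-1}},\quad
Q=\frac{E(y)-E(1/y)}{y-y^{-1}} .
\label{PQ}
\end{gather}
Both are Laurent polynomials invariant under $y\to1/y$, and hence polynomials in $w$. Their leading terms are $y^{K+1}$ and $(1-\prod_i\beta_i)y^K$, so they have degrees $K+1$ and $K$ and positive leading coefficients. The required permeability is
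\begin{equation}
\mu=\frac{P(w)}{Q(w)}\tan\theta .
\label{design}
\end{equation}

We must check that this medium is passive. For $y=e^{i\psi}$, so that $w=\cos\psi$, the phase $\Theta$ of $E$ satisfies
\begin{equation}
\Theta'(\psi)=\frac12\sum_{i=1}^{2K+2}\frac{1-\beta_i^2}{|e^{i\psi}-\beta_i|^2}>0,
\end{equation}
and it grows from $0$ to $(K+1)\pi$ as $\psi$ goes from $0$ to $\pi$. There $Q=|E|\sin\Theta/\sin\psi$ and $P=|E|\sin(\Theta+\psi)/\sin\psi$. Counting the zeros of the sines shows that all zeros of $P$ and $Q$ are simple and lie in $-1<w<1$. From $P/Q=\cos\psi+\sin\psi\cot\Theta$, the residue at a zero $w_l$ of $Q$ is $-R_l$, with $R_l=\sin^2\psi_l/\Theta'(\psi_l)>0$. Therefore
\begin{equation}
\frac PQ=\sigma_1w+\sigma_0-\sum_{l=1}^K\frac{R_l}{w-w_l},\qquad\sigma_1>0 .
\label{partial}
\end{equation}
The linear term is a Drude response. With $w_\infty=\epsilon_0/\sin2\theta>1$ and $\Omega_l^2=\omega_e^2/[(w_\infty-w_l)\sin2\theta]$, each pole gives
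\begin{equation}
-\frac1{w-w_l}=\frac1{w_\infty-w_l}\left(\frac{\Omega_l^2}{\Omega_l^2-\omega^2}-1\right),
\label{lorentz}
\end{equation}
a Lorentz resonance of positive strength inside the window. Also $\mu_0=\tan\theta\,P(w_\infty)/Q(w_\infty)>0$. So Eq.~(\ref{design}) has the form (\ref{model}), with $K$ resonances.

If all $\omega_i$ lie below the window, one even has $\mu_0\ge1$. In that case $\beta_i\le0$, so $\Pi=E(1/y)/E(y)=\prod_i(1-\beta_iy)/(y-\beta_i)$ lies between $0$ and $1$ for $y>1$. Hence $P/Q=(y-\Pi/y)/(1-\Pi)\ge y$, and $y\ge\cot\theta$ at $w=w_\infty$.

It remains to locate the anomalies. Equation~(\ref{PQ}) gives $P-Q/y=E(y)$ and $P-yQ=E(1/y)$, whose product is $P^2-2wPQ+Q^2$. Since $\eta=\sin\theta\cos\theta\,(2w-P/Q-Q/P)$, we find
\begin{equation}
\eta=-\frac{\sin\theta\cos\theta}{PQ}\prod_{i=1}^{2K+2}\left(1-2\beta_iw+\beta_i^2\right).
\label{etadesign}
\end{equation}
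This vanishes exactly at the prescribed frequencies. As $\omega\to0$, it behaves as $w^{n_B-2K-1}\propto\omega^{4K+2-2n_B}$, and Eq.~(\ref{long}) gives $\alpha=8K+10-4n_B$, as claimed.

The choice $\beta_i=0$ gives the maximal law $\xi\propto\lambda^{8K+10}$, and its effect is not confined to long wavelengths. Here $P=y^{K+1}+y^{K-1}+\cdots+y^{-K-1}$ is a Chebyshev polynomial, and $P^2-2wPQ+Q^2=1$. It follows that $u^2=(P^2-1)\sin^2\theta/Q^2$ and $F_-^{-2}=P^2(P^2-1)$. Outside the window $P^2-1\ge y^{2K+2}$, so $u$ is real and $\ell_M\le F_-^2/4\le y^{-4K-4}/4$. Equation~(\ref{bound}) then yields
\begin{equation}
\xi\ge8d\,\frac{1-\kappa_A}{1+\kappa_A}\,y^{4K+4}
\label{exp}
\end{equation}
at every frequency outside the window. For example, at $\theta=\pi/6$ and $\epsilon=-3$, each resonance multiplies this bound by $y^4\approx2\times10^3$.

As $K\to\infty$, $P/Q\to y$, and the permeability becomes
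\begin{equation}
\mu=y\tan\theta=\frac{\epsilon+\sqrt{\epsilon^2-\sin^22\theta}}{2\cos^2\theta},
\label{band}
\end{equation}
where the root has the sign of $\epsilon$ outside the window. This medium is causal and passive too. Indeed,
\begin{equation}
y=2w-\frac1\pi\int_{-1}^1\frac{\sqrt{1-x^2}}{w-x}\,dx ,
\end{equation}
so by Eq.~(\ref{lorentz}) it consists of a Drude term and a continuum of oscillators of positive strength, with $\mu_0\ge1$. It absorbs only inside the window, and Eq.~(\ref{wy}) gives $\eta\equiv0$. At the chosen angle, every realization of the stack therefore has $T=1$ throughout the negative-refraction band $0<\omega<\omega_-$ and the positive-refraction band $\omega>\omega_+$. Broadband Brewster transmission is known for non-dispersive dielectrics~\cite{sipe,gong}, for anisotropic metamaterials~\cite{luo}, and trivially for $\epsilon=\mu$ at normal incidence. For an isotropic medium (\ref{model}) at oblique incidence, Eq.~(\ref{limit}) forbids it at any finite $K$. The continuum avoids the obstruction because $\mu$ changes sign along the semicircle $|\mu|=\tan\theta$, without passing through zero.

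We close with the effect of damping, described by $\omega^2\to\omega(\omega+i\gamma)$ in the responses. Equations~(\ref{main}), (\ref{bound}) and (\ref{series}) were proved for passive slabs, so they remain valid, with $\xi$ now an attenuation length. Since $\ell_M$ is at least the fraction of power absorbed by one slab, Eq.~(\ref{bound}) puts a ceiling on $\xi$. The lossless laws (\ref{long}) and (\ref{exp}) can be observed only below this ceiling. The matching of the medium (\ref{band}), on the other hand, is an identity in $\omega^2$, and it survives if all the oscillators share the same $\gamma$. The stack then has no reflection at any frequency, and $-\ln T=2(\omega/c)\cos\theta\,\mathrm{Im}\,\mu\sum_jb_j$ is due to absorption alone.

In summary, we have bounded the localization length of a random stack from both sides, with optimal constants and without a small parameter. For Drude-Lorentz metamaterials this gives the exact long-wavelength behavior, including a $\lambda^{10}$ law in the simplest model. At oblique incidence, passivity limits long-wavelength suppression and Brewster anomalies jointly, through $\alpha+4n_B\le8K+10$, and explicit media attain this limit for any placement of the anomalies. A continuum of resonances removes localization from two entire frequency bands, at any chosen oblique angle and for any strength of the width disorder.

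\end{document}
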